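# The Optimal Distortion of Randomized Obnoxious Voting Is Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metric distortion when the candidates are obnoxious. Voters and candidates lie in an unknown metric space, each voter ranks the candidates from farthest to nearest, and a voting rule tries to maximize the total distance from the voters to the winner. The optimal distortion of deterministic rules is $3$. For randomized rules in general metrics, the best known bounds were $3/2$ and $3$.

We prove that the optimal randomized distortion is exactly $2$. It is attained by tossing a fair coin between a maximal lottery and Random Dictatorship. With $m$ candidates, every rule has distortion at least $2-1/m$, even with two voters in the Euclidean plane.

We also show that both ingredients are needed. A rule that sees only the pairwise margins, or only the top choices, has distortion at least $3$. Choosing the maximal lottery with probability $\lambda$, and Random Dictatorship otherwise, gives distortion exactly $3/\min\{1+\lambda,\,2-\lambda\}$.

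## 1 Introduction

A voting rule receives rankings, but the quality of its outcome depends on cardinal values that the rankings only partly reveal. *Distortion*, introduced by Procaccia and Rosenschein (2006), measures the resulting loss. It is the worst-case ratio between the values of the best outcome and of the chosen one. In the metric model of Anshelevich et al. (2018), these values are distances, and voters want the winner to be close.

Many public decisions have the opposite structure. When a town chooses a site for a landfill or an airport, residents want it far away. In *obnoxious voting*, a voter's utility for a candidate is their distance, and the objective is to maximize the sum of the utilities.

How well can this be done from rankings alone? For deterministic rules, Voudouris (2025) proved a tight bound of $3$, the same value as for desirable candidates. For randomized rules, instances with two candidates give a lower bound of $3/2$ (see Chen et al., 2020). To our knowledge, no rule was known to beat $3$ in general metrics. Table 1 compares the two settings.

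| Candidates | Deterministic | Randomized |
|---|---|---|
| Desirable | $3$ (Gkatzelis et al., 2020) | $[2.1126,\ 2.1248]$ (Charikar and Ramakrishnan, 2022; Cai et al., 2026) |
| Obnoxious | $3$ (Voudouris, 2025) | $[3/2,\ 3]$ |

*Table 1: Previously known bounds on the optimal distortion in general metric spaces.*

In this paper, we close the gap for obnoxious candidates: the optimal randomized distortion is $2$. Goel et al. (2017) conjectured this value for desirable candidates, where it turned out to be unattainable. The two settings therefore agree for deterministic rules and differ for randomized ones.

### 1.1 Further Related Work

**Obnoxious candidates.** The closest work is that of Voudouris (2025), who treats deterministic rules in both centralized and distributed elections. Fotakis and Gourvès (2022) consider candidates on a line. Chen et al. (2020) study the elimination of one candidate when each voter names her nearest one. For the objective of maximizing distance, they give a deterministic mechanism for general metrics and randomized mechanisms for special metrics. Cheng et al. (2013) study strategyproof mechanisms on networks, where agents report locations.

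**Desirable candidates.** The deterministic bound of $3$ is attained by Plurality Matching (Gkatzelis et al., 2020) and Plurality Veto (Kizilkaya and Kempe, 2022). Random Dictatorship has distortion $3-2/n$ with $n$ voters (Anshelevich and Postl, 2017). Charikar and Ramakrishnan (2022) and Pulyassary and Swamy (2021) ruled out distortion $2$.

Charikar et al. (2024) were the first to beat $3$ by a constant. They mixed a maximal lottery with a variant of Random Dictatorship, and the idea of combining these two kinds of rules is theirs. Frank (2026) and Ye (2026) reached $5/2$ with an equal mixture of a maximal lottery and a veto-based lottery. Shah (2026) and Cai et al. (2026) obtained the current bounds with stable lotteries.

### 1.2 Our Contributions

Table 2 lists our results. All of them are tight.

| Rules | Lower bound | Upper bound |
|---|---|---|
| All randomized rules | $2$ (Theorem 3.4) | $2$ (Corollary 3.3) |
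| Mixture with weight $\lambda$ | $3/\min\{1+\lambda,2-\lambda\}$ (Theorem 4.3) | the same (Corollary 4.2) |
| Pairwise margins only | $3$ (Theorem 4.4) | $3$ (Theorem 4.1) |
| Top choices only | $3$ (Theorem 4.4) | $3$ (Theorem 4.1) |

*Table 2: Distortion of randomized obnoxious voting, in the worst case over the numbers of voters and candidates.*

**Unrestricted rules.** In Section 3, we prove that on every instance the welfare of a maximal lottery and the welfare of Random Dictatorship add up to at least the optimum. Each of them alone can be as low as a third of the optimum. Their equal mixture has distortion $2$ and is computable in polynomial time. A profile with two opposite rankings shows that no rule does better.

**Restricted rules.** In Section 4, we determine the distortion of every mixture of the two rules. The fair coin is the only one that achieves $2$. We also show that neither pairwise margins nor top choices suffice on their own to beat $3$.

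**Packing paths.** A voter's distance to the optimal candidate $o$ is at most the length of any path from her to a candidate whom she ranks at least as high as $o$. Bounding distortion by routing such paths goes back to Kempe (2020).

For at least half of the pairs consisting of a voter and a draw from the maximal lottery, a single edge is such a path. For the other half we use paths with three edges. The total weight of the edges is then $\frac12\cdot1+\frac12\cdot3=2$, which is exactly what the two lotteries supply. Hence the paths must be packed with no waste. We reduce the packing problem to lotteries on two candidates and solve that case explicitly.

## 2 Basic Notations

An instance consists of a set $V$ of $n$ voters, a set $C$ of $m$ candidates, a strict ranking $\succ_v$ of $C$ for each voter $v$, and a pseudometric $d$ on $V\cup C$. The rankings are consistent with $d$:
$$a\succ_v b\ \Longrightarrow\ d(v,a)\ge d(v,b).$$
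Thus the first candidate in $\succ_v$, denoted $\mathsf{top}(v)$, is a farthest candidate from $v$.

We write $\mathbb E_v$ for the average over all voters, and $\mathbb E_{u,v}$ for the average over two independent uniform voters. For $S\subseteq V$, let $\mu(S)=|S|/n$, and let $\mathbf 1_S$ be the indicator of $S$. The *social welfare* of a candidate $c$ and of a lottery $\pi$ over $C$ are
$$\mathsf{SW}(c)=\mathbb E_v[d(v,c)],\qquad \mathsf{SW}(\pi)=\sum_{c\in C}\pi(c)\,\mathsf{SW}(c).$$
Throughout, $o$ is a candidate of maximum welfare.

**Distortion.** A randomized rule $\mathsf f$ maps each profile of rankings to a lottery, without access to $d$. Its distortion $\mathsf D(\mathsf f)$ is the supremum of $\mathsf{SW}(o)/\mathsf{SW}(\pi)$ over all instances, where $\pi$ is the output of $\mathsf f$ and $0/0=1$.

We use the following rules.

- **Random Dictatorship** ($\mathsf f_{rd}$) elects the top candidate of a uniformly random voter. Its lottery $\pi_{rd}$ has $\mathsf{SW}(\pi_{rd})=\mathbb E_w[\mathsf{SW}(\mathsf{top}(w))]$.

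- **Maximal lottery** ($\mathsf f_{ml}$), due to Kreweras (1965) and Fishburn (1984), returns a lottery $\pi_{ml}$ such that
$$\sum_{c\in C}\pi_{ml}(c)\Big(\mu\{v:c\succ_v c'\}-\mu\{v:c'\succ_v c\}\Big)\ge0\qquad\text{for every }c'\in C.\tag{1}$$
This is an optimal strategy in a symmetric zero-sum game, so it exists and can be found by linear programming. If one candidate beats every other by a strict majority, then $\pi_{ml}$ elects that candidate. Our results hold for any choice among maximal lotteries.

- **The mixture** $\mathsf f_\lambda$, for $\lambda\in[0,1]$, returns $\lambda\pi_{ml}+(1-\lambda)\pi_{rd}$.

**Definition 2.1 (Cover).** A *cover* is a pair $(c,S)$, with $c\in C$ and $S\subseteq V$, such that $d(v,o)\le d(v,c)$ for every $v\notin S$. Its *gain* is
$$\mathsf{gain}(c,S)=\mathbb E_v\big[\mathbf 1_S(v)\,(d(v,o)-d(v,c))\big].$$
A random cover $(c,S)$ is *balanced* if the expectation of $\mu(S)$ is exactly $1/2$.

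**Definition 2.2 (Traffic).** A *traffic* is a function $T:V\times V\to\mathbb R_{\ge0}$. Its *cost*, and its *load* at a voter $v$, are
$$\mathsf{cost}(T)=\mathbb E_{u,v}[T(u,v)\,d(u,v)],\qquad \mathsf{load}_T(v)=\mathbb E_u[T(u,v)+T(v,u)].$$
Both are linear in $T$. For $U,W\subseteq V$, the traffic $\mathbf 1_{U\times W}$ has load $\mu(W)\mathbf 1_U+\mu(U)\mathbf 1_W$.

### Basic Observations

**Observation 2.3.** Every cover satisfies $\mathsf{SW}(o)-\mathsf{SW}(c)\le\mathsf{gain}(c,S)$.

*Proof.* The terms $d(v,o)-d(v,c)$ with $v\notin S$ are nonpositive. ∎

**Observation 2.4.** There is a balanced random cover $(c,S)$ in which $c$ has distribution $\pi_{ml}$.

*Proof.* Let $L_c=\{v:o\succ_v c\}$, so that $L_o=\emptyset$. Both $(c,L_c)$ and $(c,V)$ are covers. Inequality (1) with $c'=o$ reads
$$\sum_{c\ne o}\pi_{ml}(c)\,(1-2\mu(L_c))\ge0.$$
Hence $\sum_c\pi_{ml}(c)\mu(L_c)\le1/2$. Draw $c$ from $\pi_{ml}$. Independently, set $S=V$ with probability $t$, and $S=L_c$ otherwise. The expectation of $\mu(S)$ is continuous in $t$, is at most $1/2$ at $t=0$, and equals $1$ at $t=1$. So some $t$ makes the cover balanced. ∎

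**Observation 2.5.** The distribution of a balanced random cover is a convex combination of balanced distributions with at most two outcomes each.

*Proof.* Suppose that outcome $j$ has probability $r_j$ and set $S_j$. Put $\delta_j=\mu(S_j)-1/2$. By balance,
$$Z:=\sum_{\delta_j>0}r_j\delta_j=\sum_{\delta_k<0}r_k|\delta_k|.$$
An outcome with $\delta_j=0$ is balanced on its own, and we give it weight $r_j$. If $Z>0$, then for each pair with $\delta_j>0>\delta_k$, take the distribution on $\{j,k\}$ with probabilities proportional to $|\delta_k|$ and $\delta_j$. It is balanced. Give it weight $r_jr_k(\delta_j+|\delta_k|)/Z$. Outcome $j$ then receives total probability $\sum_{\delta_k<0} r_jr_k|\delta_k|/Z=r_j$, and likewise outcome $k$ receives $r_k$. ∎

**Observation 2.6.** For every traffic $T$ and candidate $z$, we have $\mathsf{cost}(T)\le\mathbb E_v[\mathsf{load}_T(v)\,d(v,z)]$.

*Proof.* Multiply $d(u,v)\le d(u,z)+d(v,z)$ by $T(u,v)$ and average. ∎

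We refer to this bound as *routing $T$ through $z$*.

**Observation 2.7.** Any voter–candidate distances in $[1,3]$ extend to a metric.

*Proof.* Put any two voters, and any two candidates, at distance $2$. The triangle inequalities hold because $|s-t|\le2\le s+t$ for all $s,t\in[1,3]$. ∎

## 3 Distortion Bounds for Unrestricted Rules

This section shows that the optimal randomized distortion is $2$.

### 3.1 Upper Bounds

We first bound the expected gain of a balanced random cover with two outcomes. This is the main step.

**Theorem 3.1.** Let $(a,A)$ and $(b,B)$ be covers with $\mu(A)\ge\frac12\ge\mu(B)$. Let $p,q\ge0$ satisfy $p+q=1$ and $p\,\mu(A)+q\,\mu(B)=\frac12$. Then
$$p\cdot\mathsf{gain}(a,A)+q\cdot\mathsf{gain}(b,B)\le\mathsf{SW}(\pi_{rd}).$$

*Proof.* Define
$$\theta(v)=p\mathbf 1_A(v)+q\mathbf 1_B(v),\qquad F(w)=\mathsf{SW}(\mathsf{top}(w)).$$
Then $0\le\theta\le1$ and $\mathbb E_v[\theta(v)]=1/2$. The claim is equivalent to
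$$\mathbb E_u[\theta(u)d(u,o)]\le p\,\mathbb E_v[\mathbf 1_A(v)d(v,a)]+q\,\mathbb E_v[\mathbf 1_B(v)d(v,b)]+\mathbb E_w[F(w)].\tag{2}$$

**Step 1: Parameters.** Let $I=A\cap B$, $X=A\setminus B$ and $Y=B\setminus A$, with measures $i$, $x$ and $y$. Put $\alpha=\mu(A)=i+x$ and $\beta=\mu(B)=i+y$. Since $\alpha\ge\beta$, we have $x\ge y$. Balance gives $p(2\alpha-1)=q(1-2\beta)$, so we may define
$$g=\frac{p(2\alpha-1)}{\alpha}=\frac{q(1-2\beta)}{\alpha},\qquad \kappa=\frac{q\,\big(xy+i(x-y)\big)}{\alpha},$$
$$e(v)=\begin{cases}g(x-y)&\text{if }v\in I,\\ gx&\text{if }v\in Y,\\ 0&\text{if }v\notin B.\end{cases}$$
These quantities have the following properties:
$$0\le g\le p,\qquad \frac{p}{2\alpha}+\frac g2=p,\tag{3}$$
$$0\le e(v)\le gx\le g\alpha=q(1-2\beta),\tag{4}$$
$$\mathbb E_v[e(v)]=(1-2\beta)\kappa,\qquad 0\le\kappa\le q\min\{x,\beta\}.\tag{5}$$
Property (3) follows from $\frac12\le\alpha\le1$, and (4) follows from $y\le x\le\alpha$. For (5), note that $\mathbb E_v[e(v)]=g\,(xy+i(x-y))$. Moreover,
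$$0\le xy+i(x-y)\le x(i+y)=x\beta,$$
and $x\beta$ is at most both $\alpha x$ and $\alpha\beta$.

Let $h(v)$ be the average of $d(v,\mathsf{top}(w))$ over $w\in X$. Let $H=\mathbb E_v[h(v)]$, which is the average of $F$ over $X$. If $X$ is empty, then $x=y=0$, so $e\equiv0$ and $\kappa=0$. In that case we set $h\equiv0$ and read $e(v)/x$ and $\kappa/x$ as $0$.

**Step 2: The last edge of each path.** For all voters $u$ and $v$,
$$d(u,o)\le d(u,\mathsf{top}(u))\le d(u,v)+d(v,\mathsf{top}(u)).\tag{6}$$
If $u\in X$, then $u\notin B$. Since $(b,B)$ is a cover, we then also have
$$d(u,o)\le d(u,b)\le d(u,v)+d(v,b).\tag{7}$$
Multiply (7) by $\mathbf 1_X(u)\,e(v)/x$, and (6) by $\theta(u)-\mathbf 1_X(u)\,e(v)/x$. Both multipliers are nonnegative, because $e(v)/x\le g\le p$ and $\theta=p$ on $X$. Add the two inequalities and average over $u$ and $v$. With the traffic $T(u,v)=\theta(u)$, we obtain
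$$\mathbb E_u[\theta(u)d(u,o)]\le\mathsf{cost}(T)+\mathbb E_w[\theta(w)F(w)]+\mathbb E_v[e(v)d(v,b)]-\mathbb E_v[e(v)h(v)].\tag{8}$$

**Step 3: Splitting the traffic.** We have $T=p\mathbf 1_{A\times V}+q\mathbf 1_{B\times V}$. Define
$$\begin{aligned}
T_1&=\frac{p}{2\alpha}\mathbf 1_{A\times A},\\
T_2&=q\mathbf 1_{B\times B}+\frac g2\mathbf 1_{I\times I}+g\mathbf 1_{I\times Y},\\
T_3(u,v)&=\frac{\kappa+e(u)}{1-\beta}\,\mathbf 1_{B\times(V\setminus B)}(u,v),\\
T_4&=T-T_1-T_2-T_3.
\end{aligned}$$
The first three functions are nonnegative. To see that $T_4$ is nonnegative, we compare with the two summands of $T$.

- The set $I\times I$ lies in $A\times A$, and $I\times Y$ lies in $A\times(V\setminus A)$. By (3),
$$T_1+\frac g2\mathbf 1_{I\times I}+g\mathbf 1_{I\times Y}\le p\mathbf 1_{A\times V}.$$
- By (4) and (5), $\kappa+e(u)\le q\beta+q(1-2\beta)=q(1-\beta)$. Hence
$$q\mathbf 1_{B\times B}+T_3\le q\mathbf 1_{B\times V}.$$

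Next we compute the four loads.

- The load of $T_1$ is $p\mathbf 1_A$.
- The load of $T_2$ is $2q\beta+gi+gy$ on $I$, is $2q\beta+gi$ on $Y$, and is $0$ elsewhere. Since $q=2q\beta+g\alpha=2q\beta+gi+gx$, this load equals $q\mathbf 1_B-e$.
- The load of $T_3$ at $v\in B$ is $\kappa+e(v)$. At $v\notin B$, it is $(\kappa\beta+\mathbb E_u[e(u)])/(1-\beta)$, which equals $\kappa$ by (5). So the load is $\kappa+e$ everywhere.
- The load of $T$ is $\theta+\frac12$. Subtracting the three loads above, the load of $T_4$ is the constant $\frac12-\kappa$.

**Step 4: Routing.** Route $T_1$ through $a$ and $T_2$ through $b$. Route $T_3$ through $\mathsf{top}(w)$, and average over $w\in X$. (If $X$ is empty, then $T_3=0$.) By Observation 2.6,
$$\mathsf{cost}(T_1)\le p\,\mathbb E_v[\mathbf 1_A(v)d(v,a)],\tag{9}$$
$$\mathsf{cost}(T_2)\le q\,\mathbb E_v[\mathbf 1_B(v)d(v,b)]-\mathbb E_v[e(v)d(v,b)],\tag{10}$$
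$$\mathsf{cost}(T_3)\le\kappa H+\mathbb E_v[e(v)h(v)].\tag{11}$$

For $T_4$, define
$$\nu(w)=1-\theta(w)-\frac{\kappa}{x}\mathbf 1_X(w).$$
On $X$, we have $1-\theta=q\ge\kappa/x$ by (5). Thus $\nu\ge0$ everywhere, and $\mathbb E_w[\nu(w)]=\frac12-\kappa$. Route $T_4$ through $\mathsf{top}(w)$ for a voter $w$ that minimizes $F$. Then
$$\begin{aligned}
\mathsf{cost}(T_4)&\le\Big(\frac12-\kappa\Big)\min_wF(w)&&\text{(Observation 2.6)}\\
&\le\mathbb E_w[\nu(w)F(w)]&&(\nu\ge0)\\
&=\mathbb E_w[(1-\theta(w))F(w)]-\kappa H.&&\text{(Definition of }H)
\end{aligned}\tag{12}$$

Finally, $\mathsf{cost}(T)$ is the sum of the four costs. Substitute (9)–(12) into (8). The terms containing $e$ or $\kappa$ cancel, and the two remaining terms containing $F$ add up to $\mathbb E_w[F(w)]$. This is (2). ∎

**Theorem 3.2.** On every instance, $\mathsf{SW}(o)\le\mathsf{SW}(\pi_{ml})+\mathsf{SW}(\pi_{rd})$.

*Proof.* Let $(c,S)$ be the balanced random cover of Observation 2.4. By Observation 2.5, its distribution is a convex combination of balanced distributions with at most two outcomes. Theorem 3.1 applies to each of them; for a single outcome, take $(a,A)=(b,B)$. Therefore,
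$$\begin{aligned}
\mathsf{SW}(o)-\mathsf{SW}(\pi_{ml})&=\mathbb E[\mathsf{SW}(o)-\mathsf{SW}(c)]&&(c\sim\pi_{ml})\\
&\le\mathbb E[\mathsf{gain}(c,S)]&&\text{(Observation 2.3)}\\
&\le\mathsf{SW}(\pi_{rd}).&&\text{(Theorem 3.1)}
\end{aligned}$$
∎

The welfare of $\mathsf f_{1/2}$ is half of the right-hand side of Theorem 3.2. This gives our main upper bound.

**Corollary 3.3 (of Theorem 3.2).** In general metric spaces, $\mathsf D(\mathsf f_{1/2})\le2$.

### 3.2 Lower Bounds

**Theorem 3.4.** With $m\ge2$ candidates, every randomized rule has distortion at least $2-1/m$. This holds even with two voters, and even when the metric space is the Euclidean plane or a tree.

*Proof.* Voter $v_1$ ranks $c_1\succ c_2\succ\dots\succ c_m$, and voter $v_2$ has the reverse ranking. Suppose that a rule returns $\pi$ on this profile and has distortion $\rho<\infty$ on the instances below. There is one instance for each candidate $c_j$.

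- **Case 1: $1<j<m$.** Take three points at pairwise distance $1$. Place $v_1$ and $c_{j+1},\dots,c_m$ at the first. Place $v_2$ and $c_1,\dots,c_{j-1}$ at the second, and $c_j$ at the third. Along either voter's ranking, the distances are $1$ up to and including $c_j$, and $0$ afterwards. So the metric is consistent with the profile.

  Candidate $c_j$ has welfare $1$, and all others have welfare $1/2$. Hence $\rho\ge2/(1+\pi(c_j))$, that is,
$$\pi(c_j)\ge\frac2\rho-1.$$

- **Case 2: $j=1$.** On a line, place $c_1$ at $0$ and $v_2$ at $1/2$. Place $v_1$ and all other candidates at $1$. This is consistent, since $v_2$ is equally far from all candidates.

  Candidate $c_1$ has welfare $3/4$, and all others have welfare $1/4$. Hence $\rho\ge3/(1+2\pi(c_1))$, that is,
$$\pi(c_1)\ge\frac12\Big(\frac3\rho-1\Big).$$

- **Case 3: $j=m$.** By symmetry, the bound of Case 2 also holds for $\pi(c_m)$.

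Summing over all candidates gives
$$1\ge(m-2)\Big(\frac2\rho-1\Big)+\frac3\rho-1=\frac{2m-1}{\rho}-(m-1).$$
Thus $\rho\ge2-1/m$. Each of the metrics embeds in the plane and in a star with three edges. ∎

Since $m$ is arbitrary, Corollary 3.3 and Theorem 3.4 show that the optimal distortion is exactly $2$. The same is true when attention is restricted to trees, or to Euclidean spaces of any fixed dimension at least two.

## 4 Distortion Bounds for Restricted Rules

This section examines the two ingredients separately, and their mixtures with other weights.

### 4.1 Upper Bounds

**Theorem 4.1.** In general metric spaces, $\mathsf D(\mathsf f_{rd})\le3$ and $\mathsf D(\mathsf f_{ml})\le3$.

*Proof.* For any voters $u$, $v$ and $w$,
$$d(u,o)\le d(u,\mathsf{top}(u))\le d(u,\mathsf{top}(w))+d(v,\mathsf{top}(w))+d(v,\mathsf{top}(u)).$$
Averaging over independent uniform $u$, $v$ and $w$ gives $\mathsf{SW}(o)\le3\,\mathsf{SW}(\pi_{rd})$.

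For the maximal lottery, take the random cover $(c,S)$ of Observation 2.4. Let $\theta(v)=\Pr[v\in S]$ and $r(v)=\mathbb E_c[d(v,c)]$. Then $\mathbb E_v[\theta(v)]=1/2$ and $\mathbb E_v[r(v)]=\mathsf{SW}(\pi_{ml})$. By the definition of a cover, $(1-\theta(v))\,d(v,o)\le r(v)$. Hence
$$\mathbb E_v[(1-\theta(v))\,d(v,o)]\le\mathsf{SW}(\pi_{ml}).\tag{13}$$
The triangle inequality gives $d(u,o)\le r(u)+r(v)+d(v,o)$. Multiply this by $2\theta(u)(1-\theta(v))$ and average over $u$ and $v$:
$$\begin{aligned}
\mathbb E_u[\theta(u)d(u,o)]&\le\mathbb E_u[\theta(u)r(u)]+\mathbb E_v[(1-\theta(v))r(v)]+\mathbb E_v[(1-\theta(v))d(v,o)]\\
&\le2\,\mathsf{SW}(\pi_{ml}).\qquad\text{(by (13))}
\end{aligned}$$
Adding (13) gives $\mathsf{SW}(o)\le3\,\mathsf{SW}(\pi_{ml})$. ∎

**Corollary 4.2 (of Theorems 3.2 and 4.1).** For every $\lambda\in[0,1]$, we have $\mathsf D(\mathsf f_\lambda)\le3/\min\{1+\lambda,\,2-\lambda\}$.

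*Proof.* Let $s=\min\{\lambda,1-\lambda\}$. The mixture puts weight $s$ on each of the two lotteries, and a further weight $1-2s$ on one of them. Its welfare is therefore at least
$$s\cdot\mathsf{SW}(o)+\frac{1-2s}{3}\,\mathsf{SW}(o)=\frac{1+s}{3}\,\mathsf{SW}(o).$$
∎

### 4.2 Lower Bounds

The constructions below adapt known ones for desirable candidates. The second instance in Theorem 4.3 mirrors an instance of Frank (2026). The two parts of Theorem 4.4 are counterparts of bounds of Goel et al. (2017) and Gross et al. (2017).

**Theorem 4.3.** For every $\lambda\in[0,1]$, we have $\mathsf D(\mathsf f_\lambda)\ge3/\min\{1+\lambda,\,2-\lambda\}$.

*Proof.* We give two instances, each with $n=2t+1$ voters, and let $t\to\infty$.

- **Instance 1.** On a line, place candidate $o$ at $0$ and candidate $c$ at $2$. Place $t+1$ voters who prefer $c$ at $1$, and $t$ voters who prefer $o$ at $2$. The maximal lottery elects $c$. In the limit,
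$$\mathsf{SW}(o)=\tfrac32,\qquad\mathsf{SW}(\pi_{ml})=\tfrac12,\qquad\mathsf{SW}(\pi_{rd})=1.$$
The ratio tends to $3/(2-\lambda)$.

- **Instance 2.** The candidates are $o$, $c$, and one candidate $z_v$ for each voter $v$. The rankings of $t+1$ voters begin with $z_v\succ c\succ o$. Those of the other $t$ voters begin with $z_v\succ o\succ c$. Each voter is at distance $3$ from $o$ and from the candidates she ranks above $o$, and at distance $1$ from the rest. This is a metric by Observation 2.7.

  Candidate $c$ beats every other candidate by a strict majority, so the maximal lottery elects $c$. Each $z_v$ has welfare $1+2/n$. In the limit,
$$\mathsf{SW}(o)=3,\qquad\mathsf{SW}(\pi_{ml})=2,\qquad\mathsf{SW}(\pi_{rd})=1.$$
The ratio tends to $3/(1+\lambda)$. ∎

**Theorem 4.4.** A randomized rule has distortion at least $3$ if its output depends only on the pairwise margins, or only on the voters' top choices.

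*Proof.* Suppose first that the rule depends only on the margins. Whenever two voters have opposite rankings of $m$ candidates, all margins are zero. So the rule returns the same lottery $\pi$ on all such profiles. Choose $o$ with $\pi(o)\le1/m$, and take such a profile in which $v_1$ ranks $o$ first. The metric from Case 2 of Theorem 3.4 gives a ratio of at least $3/(1+2/m)$, which tends to $3$.

Now suppose that the rule depends only on the top choices. Take $n$ voters with distinct top candidates, and $n$ further candidates. One of the further candidates, say $o$, receives probability at most $1/n$. Complete the rankings with $o$ in second place. Put each voter at distance $3$ from her first two candidates and at distance $1$ from the rest, using Observation 2.7. Then $\mathsf{SW}(o)=3$, and every other candidate has welfare at most $1+2/n$. The rule's welfare is at most $1+4/n$, so the ratio again tends to $3$. ∎

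## 5 Discussion and Open Problems

We have determined the optimal distortion of randomized obnoxious voting in general metrics. The optimal rule is a fair mixture of two classical rules. Its analysis uses only the triangle inequality and the comparison of the maximal lottery with the optimal candidate.

Our bounds match in the worst case over the number of candidates. For a fixed $m$, they leave the interval $[2-1/m,\,2]$, and we do not know whether its lower end is attainable for every $m$. A second question is how much randomization helps in the distributed model of Voudouris (2025), where groups first select representatives and the optimal deterministic distortion is linear in the smaller of the numbers of groups and candidates. Finally, the optimal randomized distortion for desirable candidates remains open.

## References

- Anshelevich, E., Bhardwaj, O., Elkind, E., Postl, J., and Skowron, P. (2018). Approximating optimal social choice under metric preferences. *Artificial Intelligence*, 264.
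- Anshelevich, E. and Postl, J. (2017). Randomized social choice functions under metric preferences. *Journal of Artificial Intelligence Research*, 58.
- Cai, Z., Frank, F., Hastings, J., Ramakrishnan, P., Wang, K., and Ye, Q. (2026). Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259.
- Charikar, M. and Ramakrishnan, P. (2022). Metric distortion bounds for randomized social choice. *SODA*.
- Charikar, M., Ramakrishnan, P., Wang, K., and Wu, H. (2024). Breaking the metric voting distortion barrier. *SODA*.
- Chen, X., Li, M., and Wang, C. (2020). Favorite-candidate voting for eliminating the least popular candidate in metric spaces. *AAAI*. arXiv:1911.12109.
- Cheng, Y., Yu, W., and Zhang, G. (2013). Strategy-proof approximation mechanisms for an obnoxious facility game on networks. *Theoretical Computer Science*, 497.
- Fishburn, P. C. (1984). Probabilistic social choice based on simple voting comparisons. *Review of Economic Studies*, 51.
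- Fotakis, D. and Gourvès, L. (2022). On the distortion of single winner elections with aligned candidates. *Autonomous Agents and Multi-Agent Systems*, 36.
- Frank, F. (2026). An improved bound for the randomized metric distortion problem. arXiv:2608.17863.
- Gkatzelis, V., Halpern, D., and Shah, N. (2020). Resolving the optimal metric distortion conjecture. *FOCS*.
- Goel, A., Krishnaswamy, A. K., and Munagala, K. (2017). Metric distortion of social choice rules: Lower bounds and fairness properties. *EC*.
- Gross, S., Anshelevich, E., and Xia, L. (2017). Vote until two of you agree: Mechanisms with small distortion and sample complexity. *AAAI*.
- Kempe, D. (2020). An analysis framework for metric voting based on LP duality. *AAAI*.
- Kizilkaya, F. E. and Kempe, D. (2022). Plurality Veto: A simple voting rule achieving optimal metric distortion. *IJCAI*.
- Kreweras, G. (1965). Aggregation of preference orderings. *Mathematics and Social Sciences I*.
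- Procaccia, A. D. and Rosenschein, J. S. (2006). The distortion of cardinal preferences in voting. *CIA*.
- Pulyassary, H. and Swamy, C. (2021). On the randomized metric distortion conjecture. arXiv preprint.
- Shah, N. (2026). Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308.
- Voudouris, A. A. (2025). Metric distortion of obnoxious distributed voting. *Information Processing Letters*, 189:106559.
- Ye, Q. (2026). Half veto, half maximal lottery, five-halves distortion. arXiv:2608.21202.
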